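\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\nm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Sharp Uniqueness Thresholds for Non-Local Models\\ of Pedestrian Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlocal crowd models of Colombo, Garavello and L\'ecureux-Mercier are known to be well posed for data of bounded variation. We determine how far this assumption can be relaxed, in terms of the $L^1$ modulus of continuity $\omega$ of the datum. Entropy solutions exist for every integrable datum below the maximal density. They are unique and stable if $\int_0 dh/\omega(h)=\infty$ and, for convolution models, already if $\int_0 dh/\sqrt{h\,\omega(h)}=\infty$. Both conditions are optimal. In particular, in two or more dimensions and for every smooth even kernel, there is a model in which a crowd at rest may start moving at an arbitrary time. In one dimension, convolution models have a unique solution for every datum.

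\medskip\noindent\textit{Mathematics Subject Classification:} 35L65, 35A02, 90B20.

\medskip\noindent\textit{Keywords:} Crowd Dynamics, Non-Local Conservation Laws, Osgood Condition, Non-Uniqueness.
\end{abstract}

\section{Introduction}

Let $\rho(t,x)\in[0,R]$ be the density of a crowd at time $t$ and position $x\in\R^N$. Colombo, Garavello and L\'ecureux-Mercier~\cite{CGL} proposed to describe its evolution by
\begin{equation}\label{eq:main}
\partial_t\rho+\dv\Big(\rho\,v(\rho)\,\big(\nu(x)+\I(\rho)\big)\Big)=0,\qquad \rho(0,x)=\rho_0(x).
\end{equation}
Here $v$ is the speed law, $\nu$ is the preferred direction, and the nonlocal operator $\I$ corrects that direction according to the surrounding crowd. Their guiding example, for a mollifier $\eta$, is
\begin{equation}\label{eq:good}
\I(\rho)=-\varepsilon\,\frac{\nabla(\rho*\eta)}{\sqrt{1+|\nabla(\rho*\eta)|^2}}\,.
\end{equation}
The main theorem of~\cite{CGL} gives a unique entropy solution for $\rho_0\in L^1\cap BV$.

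Later work relaxed the assumptions on the interaction. For the equation
\begin{equation}\label{eq:agg}
\partial_t\rho+\dv\big(q(\rho)\,K*\rho\big)=0,
\end{equation}
Chodron de Courcel~\cite{CdC} proved local well posedness with $K\in L^\infty\cap BV$ and a general mobility $q$. Perugini and Radici~\cite{PR} treated Lipschitz saturating mobilities in the plane. Both results require $BV$ data. The reason is that, for nonlinear $q$, the difference of two solutions is estimated by the total variation of one of them times the difference of the velocity fields. For linear $q$ this obstacle is absent, see~\cite{CCS}. Without $BV$ bounds, the compactness methods of~\cite{BJ,PD} give existence, but not uniqueness.

It is natural to ask whether~\eqref{eq:main} is well posed for all $\rho_0\in L^1(\R^N;[0,R])$. We show that it is not, even for~\eqref{eq:good} with a smooth kernel, and we find the exact threshold. Set
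\[
\omega_f(h)=\sup_{|z|\le h}\nm{f(\cdot+z)-f}_{L^1},
\]
so that $f\in BV$ means $\omega_f(h)=O(h)$. Solutions always exist. Uniqueness for all data with $\omega_{\rho_0}=O(\omega)$ holds
\begin{itemize}
\item for all the models of~\cite{CGL} if and only if $\int_0^1 dh/\omega(h)=\infty$;
\item for all the models~\eqref{eq:good} in dimension $N\ge2$ if and only if $\int_0^1 dh/\sqrt{h\,\omega(h)}=\infty$;
\item for the models~\eqref{eq:good} in dimension $N=1$ with no condition on $\omega$.
\end{itemize}
On the scale $\omega(h)=h\log^\gamma(1/h)$, the first two conditions read $\gamma\le1$ and $\gamma\le2$. The positive results also allow the rough kernels of~\cite{CdC}.

The mechanism behind the counterexamples is as follows. Consider thin lanes, alternately full and empty, parallel to the velocity field. Nobody moves. A transversal displacement of size $\delta$ opens rarefaction waves along the lanes and sets in motion a mass of order $\omega(\delta)$. The resulting flux along the lanes changes $\I(\rho)$, and this feeds the transversal displacement. Formally $\delta''\simeq\omega(\delta)$, an equation which can have nontrivial solutions issuing from $\delta=\delta'=0$.

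Several of our tools are borrowed. The basic estimate is a doubling of variables at a fixed scale, as in Kuznetsov~\cite{Kuz} and Ben Belgacem and Jabin~\cite{BJ}, and existence follows from it in the manner of~\cite{BJ}. Second order Osgood conditions are known from the Vlasov--Poisson system~\cite{CISS,HM}. Stationary entropy solutions of~\eqref{eq:agg} with values in $\{0,R\}$, possibly of infinite perimeter, are described in~\cite{PR} for a quadratic potential. The passage to the primitive in one dimension is classical. To our knowledge, the two thresholds and the loss of uniqueness are new.

Section~\ref{sec:AR} states the well posedness results and Section~\ref{sec:M} applies them to specific models. Section~\ref{sec:Q} deals with the loss of uniqueness. All proofs are in Section~\ref{sec:TD}.

\section{Analytical Results}\label{sec:AR}

We write $X=L^1(\R^N;[0,R])$, $q(\rho)=\rho\,v(\rho)$, and $\nm{\cdot}_1$, $\nm{\cdot}_\infty$ for the Lebesgue norms. Norms of $q$ and $q'$ are taken over $[0,R]$. A \emph{modulus} is a continuous, nondecreasing, subadditive map $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(h)\ge h$. Subadditivity gives $\omega(\lambda h)\le(1+\lambda)\,\omega(h)$. For every $f\in L^1$, the map $h+\omega_f(h)$ is a modulus.

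\begin{definition}
A map $\rho\in C^0([0,T];X)$ is a \emph{solution} to~\eqref{eq:main} if $\rho(0)=\rho_0$ and it is a Kru\v zkov solution to
\begin{equation}\label{eq:loc}
\partial_t\rho+\dv\big(q(\rho)\,w(t,x)\big)=0
\end{equation}
with $w(t)=\nu+\I(\rho(t))$.
\end{definition}

This is the notion used in~\cite{CGL}. Equivalently, for all convex $S\in C^2$ and all nonnegative $\varphi\in C^1_c([0,T)\times\R^N)$,
\begin{equation}\label{eq:ent}
\int_0^T\!\!\int\Big[S(\rho)\,\partial_t\varphi+S'(\rho)\,q(\rho)\,w\cdot\nabla\varphi-\Theta_S(\rho)\dv(\varphi w)\Big]dx\,dt+\int S(\rho_0)\,\varphi(0)\,dx\ge0,
\end{equation}
where $\Theta_S(\rho)=\int_0^\rho S''q$. Our standing assumptions are the following.
\begin{description}
\item[(v)] $v\in C^2(\R)$ is nonincreasing, $v(0)>0$ and $v(R)=0$.
\item[($\boldsymbol\nu$)] $\nu\in W^{1,\infty}(\R^N;\R^N)$ and $\dv\nu\in L^1$.
\item[(I)] There are a nondecreasing function $C_I$ and a constant $K_I$ such that, for $r,\tilde r\in X$ and $h>0$,
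\begin{description}
\item[(I.1)] $\nm{\I(r)}_{W^{1,\infty}}+\nm{\dv\I(r)}_1\le C_I(\nm{r}_1)$;
\item[(I.2)] $\omega_{\dv\I(r)}(h)\le C_I(\nm{r}_1)\,\big(h+\omega_r(h)\big)$;
\item[(I.3)] $\nm{\I(r)-\I(\tilde r)}_\infty+\nm{\dv(\I(r)-\I(\tilde r))}_1\le K_I\nm{r-\tilde r}_1$.
\end{description}
\end{description}
They are weaker than those of~\cite{CGL}, where $\nu$ and $\I(r)$ are $C^2$ with divergence in $W^{1,1}$. Convolution operators are also Lipschitz in weaker norms. Let
\[
\nm{f}_*=\sup\Big\{\int f\phi:\ \nm{\phi}_{W^{1,\infty}}\le1\Big\},\qquad \nm{f}_\flat=\sup_{x<x'}\Big|\int_x^{x'}f\Big|\quad(N=1).
\]
The next two conditions are assumed only where stated.
\begin{description}
\item[(W)] $\nm{\I(r)-\I(\tilde r)}_\infty\le K_I\nm{r-\tilde r}_*$ for all $r,\tilde r\in X$.
\item[(W1)] $N=1$ and $\nm{\I(r)-\I(\tilde r)}_\infty\le K_I\nm{r-\tilde r}_\flat$ for all $r,\tilde r\in X$.
\end{description}

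\begin{theorem}\label{thm:ex}
Assume \textbf{(v)}, \textbf{($\boldsymbol\nu$)} and \textbf{(I)}. For every $\rho_0\in X$, problem~\eqref{eq:main} has a solution on $[0,\infty)$. Every solution satisfies $\nm{\rho(t)}_1=\nm{\rho_0}_1$ and
\begin{equation}\label{eq:mod}
\omega_{\rho(t)}(h)\le C\big(h+\omega_{\rho_0}(h)+\omega_{\dv\nu}(h)\big)\qquad\text{for } t\in[0,T],\ h>0,
\end{equation}
where $C$ depends only on $N$, $T$, $q$, $C_I$ and bounds for $\nm{\nu}_{W^{1,\infty}}$ and $\nm{\rho_0}_1$.
\end{theorem}

For $p\in\{1,\frac12\}$ and a modulus $\omega$, consider the Osgood condition
\begin{equation}\label{eq:O}
\int_0^1\frac{dh}{h^{1-p}\,\omega(h)^p}=\infty. \tag{$\mathrm O_p$}
\end{equation}
To compare~\eqref{eq:main} with a second problem given by $\tilde v,\tilde\nu,\tilde\I,\tilde\rho_0$ and the same $R$, we set
\begin{align*}
\mathcal D={}&\nm{\rho_0-\tilde\rho_0}_1+\nm{q'-\tilde q'}_\infty+\nm{\nu-\tilde\nu}_\infty+\nm{\dv(\nu-\tilde\nu)}_1\\
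&+\sup_{r\in X}\Big(\|\I(r)-\tilde\I(r)\|_\infty+\|\dv(\I(r)-\tilde\I(r))\|_1\Big).
\end{align*}

\begin{theorem}\label{thm:un}
Assume \textbf{(v)}, \textbf{($\boldsymbol\nu$)} and \textbf{(I)}. Let $\rho_0\in X$ and let $\omega$ be a modulus with $\omega_{\rho_0}+\omega_{\dv\nu}=O(\omega)$. Take $p=1$ or, if \textbf{(W)} holds, $p=\frac12$. If~\eqref{eq:O} holds, then the solution to~\eqref{eq:main} is unique.

More precisely, for every $T>0$ there is $C$ with the following property. Let $\rho$ solve~\eqref{eq:main}, and let $\tilde\rho$ solve a second problem satisfying \textbf{(v)}, \textbf{($\boldsymbol\nu$)}, \textbf{(I)} with $\mathcal D\le d_0$, where $d_0\in(0,1]$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:stab}
\nm{\rho(t)-\tilde\rho(t)}_1\le C\,\omega\big(Y(t)\big),\qquad\text{where}\quad Y'=C\,Y^{1-p}\,\omega(Y)^p,\quad Y(0)=d_0.
\end{equation}
\end{theorem}

For $\omega(h)=h$ we recover the $BV$ bound and the Lipschitz stability of~\cite{CGL}, although we do not track the constants. For $\omega(h)\simeq h\log^{1/p}(1/h)$, estimate~\eqref{eq:stab} gives H\"older dependence on the datum and on the coefficients. The gain is substantial in the sense of Baire, since $BV\cap X$ is meagre in $X$.

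\begin{corollary}\label{cor:gen}
Assume \textbf{(v)}, \textbf{($\boldsymbol\nu$)}, \textbf{(I)} and $\dv\nu\in BV$. Then~\eqref{eq:main} has a unique solution for all $\rho_0$ in a dense $G_\delta$ subset of $X$.
\end{corollary}

\begin{theorem}\label{thm:1d}
Assume \textbf{(v)}, \textbf{($\boldsymbol\nu$)}, \textbf{(I)} and \textbf{(W1)}. Then~\eqref{eq:main} has a unique solution for every $\rho_0\in X$. Any two solutions satisfy
\[
\nm{\rho(t)-\tilde\rho(t)}_\flat\le2\,e^{2K_I\nm{q}_\infty t}\,\nm{\rho_0-\tilde\rho_0}_\flat .
\]
\end{theorem}

\section{The Models}\label{sec:M}

Both~\eqref{eq:good} and~\eqref{eq:agg} correspond to operators of the form
\begin{equation}\label{eq:conv}
\I(\rho)=\Psi(K*\rho),\qquad \Psi\in C^2(\R^N;\R^N)\ \text{ with }\ \nabla\Psi,\ \nabla^2\Psi\ \text{ bounded}.
\end{equation}

\begin{lemma}\label{lem:conv}
If $K\in(L^1\cap L^\infty\cap BV)(\R^N;\R^N)$, then~\eqref{eq:conv} satisfies \textbf{(I)}, and also \textbf{(W1)} when $N=1$. If in addition $K$ is Lipschitz, then \textbf{(W)} holds.
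\end{lemma}

The other operators in~\cite[Section~3]{CGL}, which take the angle of vision into account, satisfy \textbf{(I)} by the results proved there. They have the form $\Psi\big(\int k(x,y)\,\rho(y)\,dy\big)$, where $k(x,\cdot)$ is Lipschitz and supported in a ball, with Lipschitz constant and radius independent of $x$. Hence they too satisfy \textbf{(W)}, and \textbf{(W1)} when $N=1$.

\section{Qualitative Properties: Jams and Loss of Uniqueness}\label{sec:Q}

In this section \textbf{(v)} holds and $v>0$ on $[0,R)$. The latter is no restriction, since $R$ may be replaced by the first zero of $v$. We say that $\rho_0$ is a \emph{branching datum} if $\rho(t)\equiv\rho_0$ solves~\eqref{eq:main} and there is also a nonstationary solution $\rho$ with datum $\rho_0$. In that case the delayed maps $\rho((t-\tau)_+)$, $\tau\ge0$, form a continuum of distinct solutions.

First, $(\mathrm O_1)$ is optimal in the general class.

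\begin{theorem}\label{thm:sharp1}
Let $N\ge1$, let $n$ be a unit vector, and let $u\in C_c^\infty(\R^N;\R^N)$ equal $n$ on $B(0,1)$. Set
\[
\nu=0,\qquad \I(\rho)(x)=u(x)\int q(\rho(y))\,dy .
\]
All the assumptions of~\cite{CGL} on $\nu$ and $\I$ hold. For every modulus $\omega$ violating $(\mathrm O_1)$, there is a branching datum with $\omega_{\rho_0}=O(\omega)$.
\end{theorem}

We turn to convolution models. Let $\I$ be as in~\eqref{eq:conv} with $K\in C^1_c$, and let $\nu\in C^1$ satisfy \textbf{($\boldsymbol\nu$)}.

\begin{definition}\label{def:jam}
A \emph{jam} is a nonempty bounded open set $D$ with $C^1$ boundary such that the field $\bar w=\nu+\I(\bar\rho)$, with $\bar\rho=R\chi_D$, points strictly inward on $\partial D$. It is \emph{nondegenerate} if there is $x_0\in\partial D$ such that $\bar w(x_0)$ is not an eigenvector of a matrix $M$ given by one of the following:
\begin{enumerate}
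\item[(a)] $M=-\nabla\Psi\big((K*\bar\rho)(x_0)\big)\,\nabla K(0)$;
\item[(b)] $M=-\nabla\Psi\big((K*\bar\rho)(x_0)\big)\,\big(\nabla K(0)-\nabla K(2x_0)\big)$, provided $\nu,K,\Psi$ are odd and $D=-D$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sharp2}
Let $D$ be a nondegenerate jam and let $\omega$ be a modulus violating $(\mathrm O_{1/2})$. Then there are branching data $\rho_0=R\chi_E$, with $E$ bounded and $\omega_{\rho_0}=O(\omega)$, arbitrarily close to $R\chi_D$ in $L^1$.
\end{theorem}

Nondegenerate jams form wherever the crowd gathers around a target. We call $a$ a \emph{sink} of $\nu$ if $\nu(a)=0$ and the eigenvalues of $\nabla\nu(a)$ have negative real part. A matrix is \emph{scalar} if it is a multiple of the identity.

\begin{proposition}\label{prop:jam}
Let $N\ge2$, $\varepsilon\ne0$, $\eta\in C^2_c(\R^N)$ and $H=\nabla^2\eta$. Let $\I$ be given by~\eqref{eq:good} or by $\I(\rho)=-\varepsilon\nabla\eta*\rho$. A nondegenerate jam exists in each of the following cases:
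\begin{enumerate}
\item[(i)] $\nu$ has a sink and $H(0)$ is not scalar;
\item[(ii)] $\eta$ is even, $\nu$ is odd and has a sink $a\ne0$, and $H(0)-H(2a)$ is not scalar;
\item[(iii)] $\nu=0$, $\nabla\eta(0)=0$, and $\varepsilon H(0)$ is positive definite and not scalar.
\end{enumerate}
For every even $\eta\not\equiv0$, there is $\nu\in C_c^\infty$ for which (ii) holds.
\end{proposition}

Combining this with Theorem~\ref{thm:un}, Lemma~\ref{lem:conv} and Theorem~\ref{thm:sharp2}, we obtain the exact threshold for a single equation.

\begin{corollary}
Let $N\ge2$ and $\varepsilon\neq0$, and let $\eta\in C_c^2$ be even and not identically zero. There is $\nu\in C_c^\infty$ such that, for every modulus $\omega$, problem~\eqref{eq:main}--\eqref{eq:good} has a unique solution for all $\rho_0\in X$ with $\omega_{\rho_0}=O(\omega)$ if and only if
\[
\int_0^1\frac{dh}{\sqrt{h\,\omega(h)}}=\infty .
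\]
\end{corollary}

In particular, uniqueness may fail for a datum that belongs to $W^{s,1}$ for all $s<1$. Case (iii) shows that the $BV$ assumption cannot simply be dropped for~\eqref{eq:agg} either, even when $K\in C_c^\infty$. Our counterexamples for convolution models need a jam. We make no claim of optimality for equations that have none.

\section{Technical Details}\label{sec:TD}

\subsection{The Local Equation}

We call $w$ \emph{admissible} if $w\in C^0([0,T];L^\infty)\cap L^\infty(0,T;W^{1,\infty})$ and $\dv w\in C^0([0,T];L^1)$. By \textbf{(I.1)} and \textbf{(I.3)}, the field $\nu+\I(r(t))$ is admissible for all $r\in C^0([0,T];X)$. Solutions to~\eqref{eq:loc} are always understood in $C^0([0,T];X)$.

Let $L\ge\nm{q'}_\infty$, so that $0\le q(\rho)\le L\min\{\rho,R-\rho\}$. The weak form of~\eqref{eq:loc} gives conservation of mass. It also shows that, for every bounded Lipschitz function $\psi(t,x)\ge0$,
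\begin{equation}\label{eq:prop}
\partial_t\psi+L\,|w\cdot\nabla\psi|\le0\quad\Longrightarrow\quad \int\rho\,\psi\,dx\ \text{ and }\ \int(R-\rho)\,\psi\,dx\ \text{ are nonincreasing in } t,
\end{equation}
where the second statement requires $\psi$ to have compact support.

\begin{lemma}\label{lem:kuz}
For $i=1,2$, let $\rho_i$ solve~\eqref{eq:loc} with $q_i$ coming from \textbf{(v)} and $w_i$ admissible. Let $\nm{q_i'}_\infty\le L$, $\nm{w_1(t)}_{W^{1,\infty}}\le\Lambda$, and set $\gamma=\nm{q_1'-q_2'}_\infty$. There is $C$, depending only on $N,R,L,\Lambda,T,\nm{\rho_1(0)}_1$, such that for $t\le T$ and $h>0$
\begin{equation}\label{eq:k1}
\omega_{\rho_1(t)}(h)\le C\,\Omega(t,h),\qquad\text{where}\quad\Omega(t,h)=\omega_{\rho_1(0)}(h)+\int_0^t\omega_{\dv w_1(s)}(h)\,ds .
\end{equation}
If moreover $h\ge\int_0^t(\gamma+\nm{w_1-w_2}_\infty)\,ds$, then
\begin{equation}\label{eq:k2}
\nm{\rho_1(t)-\rho_2(t)}_1\le C\Big(\nm{\rho_1(0)-\rho_2(0)}_1+\gamma+\Omega(t,h)+\int_0^t\nm{\dv(w_1-w_2)}_1ds\Big).
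\end{equation}
For every admissible $w$ and every datum in $X$, equation~\eqref{eq:loc} has exactly one solution.
\end{lemma}

\begin{proof}
Let $\mu(z)=c_N(1+|z|^2)^{-(N+2)/2}$ have integral $1$, and set $\mu_h=h^{-N}\mu(\cdot/h)$. Then
\begin{equation}\label{eq:mu}
|\nabla\mu_h(z)|\le(N+2)\,\mu_h(z)\min\{1/h,\,1/|z|\}.
\end{equation}
Define $\Delta_h(f,g)=\iint\mu_h(x-y)\,|f(x)-g(y)|\,dx\,dy$. We have
\begin{equation}\label{eq:Delta}
\big|\Delta_h(f,g)-\nm{f-g}_1\big|\le\Delta_h(f,f),\qquad C^{-1}\omega_f(h)\le\Delta_h(f,f)\le C\,\omega_f(h).
\end{equation}
The first bound is the triangle inequality. The last one follows from the subadditivity of $\omega_f$ and $\int|z|\mu<\infty$. For the middle one, take $|z|\le h$ and average the inequality
$\nm{f(\cdot+z)-f}_1\le\nm{f(\cdot+z-y)-f}_1+\nm{f(\cdot+y)-f}_1$ over $|y|\le h$.

Write $\rho_1=\rho_1(t,x)$, $\rho_2=\rho_2(t,y)$ and $Q_i=\sgn(\rho_1-\rho_2)\,(q_i(\rho_1)-q_i(\rho_2))$. Double the variables as in~\cite{Kru}, with the test function $\mu_h(x-y)$, and remove only the mollification in time. This step uses the continuity in time of $\rho_i$, $w_i$ and $\dv w_i$. The cutoffs at infinity can be removed because all integrands are bounded by a multiple of $\mu_h(x-y)(\rho_1+\rho_2)$. For $\Delta(t)=\Delta_h(\rho_1(t),\rho_2(t))$ we get, in the sense of distributions,
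\begin{align*}
\Delta'\le{}&\iint|\nabla\mu_h(x-y)|\,\big|Q_1w_1(x)-Q_2w_2(y)\big|\\
&+\iint\mu_h(x-y)\,\big|q_1(\rho_2)\dv w_1(x)-q_2(\rho_1)\dv w_2(y)\big| .
\end{align*}
The two differences satisfy
\begin{align*}
|Q_1w_1(x)-Q_2w_2(y)|&\le C\,|\rho_1-\rho_2|\,\big(\gamma+|x-y|+\nm{w_1-w_2}_\infty\big),\\
|q_1(\rho_2)\dv w_1(x)-q_2(\rho_1)\dv w_2(y)|&\le C\,\big(|\rho_1-\rho_2|+\gamma\rho_1+|\dv w_1(x)-\dv w_2(y)|\big).
\end{align*}
By~\eqref{eq:mu},
\[
\Delta'\le C\Big(1+\frac{\gamma+\nm{w_1-w_2}_\infty}{h}\Big)\Delta+C\gamma+C\,\Delta_h(\dv w_1,\dv w_2).
\]
Gronwall's lemma and~\eqref{eq:Delta}, applied first to the pair $(\rho_1,\rho_1)$ and then to $(\rho_1,\rho_2)$, give~\eqref{eq:k1} and~\eqref{eq:k2}.

Uniqueness follows from~\eqref{eq:k2} as $h\to0$. For existence, mollify $w$ in $(t,x)$. The resulting smooth fields $w^j$ are bounded in $L^\infty(0,T;W^{1,\infty})$, and $w^j\to w$ in $C^0([0,T];L^\infty)$, $\dv w^j\to\dv w$ in $C^0([0,T];L^1)$. For smooth fields a solution exists by~\cite{Kru}, see also~\cite[Lemma~5.1]{CGL}. It takes values in $[0,R]$ because the constants $0$ and $R$ are solutions. Since $\sup_{j,t}\omega_{\dv w^j(t)}(h)\to0$ as $h\to0$, estimate~\eqref{eq:k2} shows that these solutions form a Cauchy sequence in $C^0([0,T];X)$. Its limit satisfies~\eqref{eq:ent}.
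\end{proof}

\begin{lemma}\label{lem:comp}
Let $\rho^j$ solve~\eqref{eq:loc} with the same datum and with admissible fields $|w^j|\le\Lambda$. If $\sigma(h)=\sup_{j,t}\omega_{\rho^j(t)}(h)\to0$ as $h\to0$, then $\{\rho^j\}$ is relatively compact in $C^0([0,T];X)$.
\end{lemma}

\begin{proof}
Tightness follows from~\eqref{eq:prop} with $\psi=\min\{1,(|x|-k-L\Lambda t)_+\}$ and $k$ large. Mollifying~\eqref{eq:loc} at scale $h$ gives $\nm{\rho^j(t)-\rho^j(s)}_1\le2\sigma(h)+C|t-s|/h$. The theorems of Riesz--Kolmogorov and Ascoli apply.
\end{proof}

\subsection{Existence, Uniqueness and Stability}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Set $\rho^j(t)=\rho_0$ for $t\le0$. On successive intervals of length $1/j$, solve~\eqref{eq:loc} with $w^j(t)=\nu+\I(\rho^j(t-1/j))$. Mass is conserved, so the fields $w^j$ are bounded in $W^{1,\infty}$. By~\eqref{eq:k1} and \textbf{(I.2)}, the function $m(t)=\sup_{s\le t}\omega_{\rho^j(s)}(h)$ satisfies
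\[
m(t)\le C\Big(h+\omega_{\rho_0}(h)+\omega_{\dv\nu}(h)+\int_0^tm\Big).
\]
This gives~\eqref{eq:mod} for $\rho^j$, uniformly in $j$. The same computation without delay gives~\eqref{eq:mod} for any solution. By Lemma~\ref{lem:comp}, a subsequence converges in $C^0([0,T];X)$ for all $T$. By \textbf{(I.3)}, the fields converge in $L^\infty$ and their divergences converge in $L^1$. Hence~\eqref{eq:ent} passes to the limit.
\end{proof}

We shall use the following by-product. Suppose that $\rho_0$ is even, $\nu$ is odd, and $\I$ maps even functions to odd fields. Then each $\rho^j$ is even in $x$, by uniqueness for~\eqref{eq:loc}. Thus~\eqref{eq:main} has an even solution.

\begin{proof}[Proof of Theorem~\ref{thm:un}]
Let $w,\tilde w$ be the two velocity fields and $d(t)=\nm{\rho(t)-\tilde\rho(t)}_1$. By \textbf{(I.3)},
\begin{equation}\label{eq:ww}
\nm{w-\tilde w}_\infty+\nm{\dv(w-\tilde w)}_1\le d_0+K_I\,d .
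\end{equation}
By~\eqref{eq:mod} and \textbf{(I.2)}, $\omega_{\dv w(t)}\le C\omega$. Therefore~\eqref{eq:k2} yields
\begin{equation}\label{eq:d}
d(t)\le C\Big(d_0+\omega(h)+\int_0^td\Big)\qquad\text{whenever}\quad h\ge\int_0^t\big(d_0+\nm{w-\tilde w}_\infty\big)\,ds .
\end{equation}

If $p=1$, set $y(t)=d_0+\int_0^td$. By~\eqref{eq:ww} we may take $h=Cy(t)$. Since $y\le\omega(y)$, we obtain $y'=d\le C\omega(y)$.

If $p=\frac12$, define $y$ by $y''=d$ and $y(0)=y'(0)=d_0$. By~\eqref{eq:ww}, $\nm{q(\rho)w-\tilde q(\tilde\rho)\tilde w}_1\le C(d_0+d)$. The weak form of the two equations then gives $\nm{\rho(t)-\tilde\rho(t)}_*\le Cy'(t)$. By \textbf{(W)}, $\nm{w-\tilde w}_\infty\le Cy'$, so we may again take $h=Cy(t)$ in~\eqref{eq:d}. As $\omega(y(t))$ is nondecreasing, Gronwall's lemma gives $y''=d\le C\omega(y)$. Multiplying by $y'$ and integrating,
\[
(y')^2\le d_0^2+C\,y\,\omega(y)\le C\,y\,\omega(y).
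\]

In both cases $d\le C\omega(y)$ and $y'\le Cy^{1-p}\omega(y)^p$. Hence $y\le Y$, which proves~\eqref{eq:stab}. Under~\eqref{eq:O}, $Y(T)\to0$ as $d_0\to0$. If $\mathcal D=0$, then $d_0$ is arbitrary and uniqueness follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Since $|\omega_f-\omega_g|\le2\nm{f-g}_1$, the map $\rho_0\mapsto\int_0^1dh/(h+\omega_{\rho_0}(h))$ is lower semicontinuous on $X$. The set where it is infinite is thus a $G_\delta$, and it is dense because it contains $BV\cap X$. On this set Theorem~\ref{thm:un} applies with $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
By \textbf{(W1)} and Gronwall's lemma, it suffices to show that two solutions to~\eqref{eq:loc} with the same $q$ satisfy
\[
\nm{\rho_1(t)-\rho_2(t)}_\flat\le2\nm{\rho_1(0)-\rho_2(0)}_\flat+2\nm{q}_\infty\int_0^t\nm{w_1-w_2}_\infty ds .
\]
By~\eqref{eq:k2} we may assume that the fields are smooth and the data are in $C_c^\infty$. Then $\rho_i$ is the $L^1_{loc}$ limit, as $\tau\to0$, of the solutions $\rho_i^\tau\in[0,R]$ to~\eqref{eq:loc} with right-hand side $\tau\partial_{xx}\rho$, see~\cite{Kru}. The bounded function $f=\int_{-\infty}^x(\rho_1^\tau-\rho_2^\tau)$ solves
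\[
\partial_tf+c\,\partial_xf-\tau\,\partial_{xx}f=q(\rho_2^\tau)\,(w_2-w_1),
\]
where $c=w_1\int_0^1q'\big(s\rho_1^\tau+(1-s)\rho_2^\tau\big)\,ds$ is bounded. The maximum principle gives
\[
\nm{f(t)}_\infty\le\nm{f(0)}_\infty+\nm{q}_\infty\int_0^t\nm{w_1-w_2}_\infty ds .
\]
Apply this bound to $f(t,x')-f(t,x)$ and let $\tau\to0$.
\end{proof}

\subsection{Loss of Uniqueness}

For a bounded set $A\subset\R$, let $J_A(h)$ be the number of points $s$ such that $(s-h,s)\subset A$ and $(s,s+h)\cap A=\emptyset$. The function $J_A$ is nonincreasing. We first choose the cross-section of the lanes.

\begin{lemma}\label{lem:A}
Let $\omega$ violate~\eqref{eq:O} and let $\lambda>0$. There are an open set $A\subset(0,\lambda/8)$ and $h_0>0$ such that
\begin{equation}\label{eq:A}
\big|\{s:\dist(s,\partial A)\le h\}\big|\le C\omega(h)\quad\text{for all }h>0,\qquad\int_0^{h_0}\frac{dh}{h\,J_A(h)^p}<\infty .
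\end{equation}
\end{lemma}

\begin{proof}
The sequence $a_k=2^k\omega(2^{-k})\ge1$ is nondecreasing and $\sum a_k^{-p}<\infty$. Set
\[
b_k=\min_{0\le j\le k}(3/2)^{k-j}a_j .
\]
Then $1\le b_k\le a_k$ and $b_k\le b_{k+1}\le\frac32b_k$. Moreover $b_k^{-p}\le\sum_{j\le k}(2/3)^{p(k-j)}a_j^{-p}$, so $\sum b_k^{-p}<\infty$. Let $n_k=\lfloor b_k\rfloor$ and fix $k_0$ with $8\omega(2^{-k_0})<\lambda/8$.

Take $n_{k_0}$ intervals of generation $k_0$, and $n_k-n_{k-1}$ intervals of generation $k$ for each $k>k_0$. Those of generation $k$ have length $2^{1-k}$. The total length of the generations $\ge k$ is at most $\sum_{j\ge k}2^{1-j}b_j\le8\omega(2^{-k})$. Place the intervals side by side from right to left, in order of generation, so that they fill an interval with left endpoint $0$. Let $A$ be the union of their open left halves.

Counting midpoints gives $J_A(2^{-k})\ge n_k$ for $k\ge k_0$, which proves the second claim. The set $\partial A$ is contained in $[0,8\omega(2^{-k})]$ except for at most $2n_k+1$ points. Hence its $2^{-k}$-neighbourhood has measure at most $16\,\omega(2^{-k})$, which proves the first claim.
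\end{proof}

The key step is a lower bound for the flux released by a transversal push. Let $U=B(x_1,\lambda)$, let $n$ be a unit vector, and let $\zeta\in C^1(U)$ satisfy
\begin{equation}\label{eq:zeta}
\zeta(x_1)=0,\qquad|\nabla\zeta-n|\le1/4 .
\end{equation}

\begin{lemma}\label{lem:mix}
Let $A\subset(0,\lambda/8)$ be open. Let $\rho$ solve~\eqref{eq:loc} on $[0,T_0]$ with $w$ admissible and $\rho(0)=R\chi_A(\zeta)$ on $U$. Assume that, for a constant $c>0$ and a continuous function $\beta>0$,
\begin{equation}\label{eq:beta}
\nm{w(t)}_{W^{1,\infty}}\le1/c,\qquad c\,\beta(t)\le w(t,x)\cdot\nabla\zeta(x)\le\beta(t)/c\quad\text{for }x\in U .
\end{equation}
Set $\delta(t)=\int_0^t\beta$. There are $T,c_1,C_1>0$, depending only on $N,q,\lambda,c,T_0$, such that
\[
\int_Uq(\rho(t,x))\,dx\ge c_1\,\delta(t)\,J_A\big(C_1\delta(t)\big)\qquad\text{for }0<t\le T .
\]
\end{lemma}

\begin{proof}
Fix $\alpha\in C^1_c(B(x_1,3\lambda/4);[0,1])$ equal to $1$ on $B(x_1,\lambda/2)$. By~\eqref{eq:zeta}, $\zeta$ increases at a rate between $3/4$ and $5/4$ along lines parallel to $n$. On each such line passing within $\lambda/4$ of $x_1$, it takes all the values in $[0,\lambda/8]$ inside $B(x_1,\lambda/2)$. By Fubini's theorem, for intervals $I$,
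\begin{equation}\label{eq:fub}
|U\cap\{\zeta\in I\}|\le C|I|,\qquad\text{and}\quad\int_{\{\zeta\in I\}}\alpha\ge|I|/C\quad\text{if }I\subset[0,\lambda/8].
\end{equation}
Fix $t\le T$, where $LT/c<\lambda/4$. Set $\ell=L\delta(t)/c$, and let $s$ be one of the points counted by $J_A(3\ell)$. Let $Z=\spt\alpha\cap\{|\zeta-s|\le\ell\}$, so that $|Z|\le C\delta(t)$.

\emph{Localization.} For $I=(s,s+3\ell)$ or $I=(s-3\ell,s)$, the function
\[
\psi(\tau,x)=\big(\dist(x,U^c)-L\tau/c\big)_+\,\big(\dist(\zeta(x),I^c)-L\delta(\tau)/c\big)_+
\]
satisfies the condition in~\eqref{eq:prop}, by~\eqref{eq:beta}. Initially $\rho=0$ on $\{\psi>0\}$ in the first case, and $\rho=R$ there in the second. Consequently,
\begin{equation}\label{eq:frozen}
\rho(\tau)=\rho(0)\in\{0,R\}\quad\text{a.e.\ on }\spt\alpha\cap\{\ell<|\zeta-s|<2\ell\},\quad\text{for all }\tau\le t .
\end{equation}

\emph{Entropy inequality.} Let $\varphi=\alpha\,\phi(\zeta)$, where $\phi\in C^1_c((s-2\ell,s+2\ell);[0,1])$ equals $1$ on $[s-\ell,s+\ell]$. Set $G(\rho)=\rho(R-\rho)/2$ and $\Theta(\rho)=\int_0^\rho q$. Since $G(\rho(0))=0$ on $U$, inequality~\eqref{eq:ent} with $S=-G$ gives
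\[
\int G(\rho(t))\,\varphi\,dx\ge\int_0^t\!\!\int\Big[G'(\rho)\,q(\rho)\,w\cdot\nabla\varphi+\Theta(\rho)\dv(\varphi w)\Big]dx\,d\tau .
\]
By~\eqref{eq:frozen}, the bracket equals $\Theta(\rho(0))\dv(\varphi w)$ outside $Z$. On $Z$ we have $\nabla\varphi=\nabla\alpha$, so there the two expressions differ by at most $C$. On $\spt\varphi$ we have $\rho(0)=R\chi_{\{\zeta<s\}}$. By~\eqref{eq:beta} and~\eqref{eq:fub},
\[
\int\Theta(\rho(0))\dv(\varphi w)\,dx=\Theta(R)\lim_{k\to0^+}\frac1k\int_{\{s-k<\zeta<s\}}\varphi\,w\cdot\nabla\zeta\,dx\ge2c_2\,\beta(\tau)
\]
for some $c_2>0$. Therefore, if $T$ is small,
\[
\int_ZG(\rho(t))\,dx\ge2c_2\,\delta(t)-Ct\,|Z|\ge c_2\,\delta(t).
\]

\emph{Conclusion.} Since $q>0$ on $(0,R)$, for every $k>0$ there is $C_k$ such that $G\le k+C_k\,q$ on $[0,R]$. Choosing $k$ small and using $|Z|\le C\delta(t)$, we get $\int_Zq(\rho(t))\ge c_1\delta(t)$. The sets $Z$ corresponding to different points $s$ are disjoint. Summing over $s$ gives the claim with $C_1=3L/c$.
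\end{proof}

\begin{lemma}\label{lem:esc}
Let $U,\zeta$ be as in~\eqref{eq:zeta} and let $A$ be as in Lemma~\ref{lem:A}. Let $\rho_0\in X$ be a stationary solution to~\eqref{eq:main} with values in $\{0,R\}$ and $\rho_0=R\chi_A(\zeta)$ on $U$. Let $u\in C_c^\infty(\R^N;\R^N)$. Suppose that, for all small $\kappa>0$, problem~\eqref{eq:main} with $\nu+\kappa u$ in place of $\nu$ has a global solution $\rho^\kappa$ whose velocity field satisfies~\eqref{eq:beta} on $[0,T_0]$ with
\[
\beta=\kappa+F\quad\text{if }p=1,\qquad\beta(t)=\kappa+\int_0^tF\quad\text{if }p=\tfrac12 .
\]
Here $F(t)=\int q(\rho^\kappa(t))\,dx$, and $c,T_0$ are independent of $\kappa$. Then $\rho_0$ is a branching datum.
\end{lemma}

\begin{proof}
If $p=1$, Lemma~\ref{lem:mix} gives $\delta'\ge c_1\,\delta\,J_A(C_1\delta)$ on $(0,T]$. If $p=\frac12$, it gives, by the monotonicity of $J_A$,
\[
\delta''(\tau)\ge c_1\,\delta(\tau)\,J_A(C_1\delta(t))\qquad\text{for }0<\tau\le t\le T .
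\]
Multiplying by $\delta'(\tau)$ and integrating over $[0,t]$, we get $(\delta')^2\ge c_1\,\delta^2J_A(C_1\delta)$. In both cases
\[
\int_0^{\delta(T)}\frac{dh}{h\,J_A(C_1h)^p}\ge c_1^p\,T .
\]
By~\eqref{eq:A}, it follows that $\delta(T)\ge\delta_*$ for some $\delta_*>0$ independent of $\kappa$. Since $\delta(T)\le\kappa T+(1+T)\int_0^TF$, the integral $\int_0^TF$ stays bounded away from zero as $\kappa\to0$.

By~\eqref{eq:mod} and Lemma~\ref{lem:comp}, a subsequence of $\rho^\kappa$ converges in $X$, locally uniformly in time. By \textbf{(I.3)} the limit $\rho$ solves~\eqref{eq:main}, and $\int_0^T\!\int q(\rho)>0$. As $q(\rho_0)=0$, this solution is not stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp1}]
The assumptions on $\I$ hold because $u\in C_c^\infty$ and $r\mapsto\int q(r)$ is Lipschitz on $X$ and vanishes at $0$. Take $U=B(0,1)$, $\zeta(x)=n\cdot x$, and $A$ from Lemma~\ref{lem:A} with $p=1$. Set $\rho_0=R\chi_U\,\chi_A(\zeta)$. By~\eqref{eq:A}, $\omega_{\rho_0}=O(\omega)$. Since $\I(\rho_0)=0$, this datum is a stationary solution. With $\kappa u$ in place of $\nu$, any solution has velocity field $w=(\kappa+F(t))\,u$, where $F\le L\nm{\rho_0}_1$. Hence Lemma~\ref{lem:esc} applies.
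\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp2}]
We first treat case (a) of Definition~\ref{def:jam}. Let $e=\bar w(x_0)\neq0$. Since $Me$ is not parallel to $e$, there is a unit vector $n\perp e$ with $m_0=n\cdot Me>0$. Below, $o(1)$ refers to a parameter $\theta\to0$ and is uniform in all other variables.

\emph{Step 1: a small bump on the jam.} Write $D=\{g<0\}$, where $g\in C^1$ and, for some $c_0>0$, the set $\{g\le c_0\}$ is compact and $\bar w\cdot\nabla g\le-c_0$ on $\{|g|\le c_0\}$. Fix $b\in C_c^\infty(B(0,1);[0,1])$ with $b(0)=1$, and set
\[
g_\theta=g-\theta^2\,b\big((\cdot-x_0)/\theta\big),\qquad D'=\{g_\theta<0\},\qquad\Gamma=D'\setminus D .
\]
Then $\Gamma\subset B(x_0,\theta)$, and $\Gamma$ contains some ball $U=B(x_1,\lambda)$. Note that $|\nabla g_\theta-\nabla g|\le C\theta$. For $\theta$ small, every field $w$ with $\nm{w-\bar w}_\infty\le\sqrt\theta$ therefore satisfies
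\begin{equation}\label{eq:trap}
w\cdot\nabla g<0\quad\text{and}\quad w\cdot\nabla g_\theta<0\qquad\text{on }\{|g|\le c_0\}.
\end{equation}
In particular $D'$ has $C^1$ boundary. Take $A$ from Lemma~\ref{lem:A}, with this $\lambda$ and $p=\frac12$.

\emph{Step 2: lanes along the streamlines.} Let $\mathcal X=\{r\in X:R\chi_D\le r\le R\chi_{D'}\}$, a closed convex set. For $r\in\mathcal X$, the field $w_r=\nu+\I(r)$ is $C^1$. It depends continuously on $r$ in the $C^1$ norm, and $\nm{w_r-\bar w}_{C^1}\le C\theta^N$.

For $x$ in a fixed small ball around $x_0$, let $\pi_r(x)$ be the point where the integral curve of $w_r$ through $x$ crosses the hyperplane $x_0+e^\perp$. The crossing is transversal, so $\pi_r$ is $C^1$ and depends continuously on $w_r$ in the $C^1$ norm. Set
\[
\zeta_r(x)=n\cdot\big(\pi_r(x)-\pi_r(x_1)\big).
\]
Then $w_r\cdot\nabla\zeta_r=0$ and $\zeta_r(x_1)=0$. For the field $\bar w$, the gradient at $x_0$ of the corresponding function is $n$. Hence $\nabla\zeta_r=n+o(1)$ on $B(x_0,\theta)$. For $\theta$ small, \eqref{eq:zeta} holds on this whole ball. Define
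\[
E_r=D\cup\{x\in\Gamma:\zeta_r(x)\in A\}.
\]
By Fubini's theorem and~\eqref{eq:A},
\[
\big|\{x\in\Gamma:\dist(\zeta_r(x),\partial A)\le h\}\big|\le C\omega(h).
\]
Since $D$ and $D'$ have finite perimeter, it follows that $\omega_{\chi_{E_r}}\le C\omega$ uniformly in $r$. It also follows that $|E_r\triangle E_{\tilde r}|\le C\omega(\nm{\zeta_r-\zeta_{\tilde r}}_\infty)$. Thus $r\mapsto R\chi_{E_r}$ maps $\mathcal X$ continuously into a compact subset of $\mathcal X$. By Schauder's theorem it has a fixed point $\rho_0=R\chi_E$. We have $\omega_{\rho_0}=O(\omega)$ and $\nm{\rho_0-\bar\rho}_1\le C\theta^N$. Write $w_0=w_{\rho_0}$ and $\zeta=\zeta_{\rho_0}$.

\emph{Step 3: $\rho_0$ is stationary.} Let $\Phi_s$ be the flow of $w_0$. By~\eqref{eq:trap}, $D$ and $D'$ are forward invariant, and $\zeta$ is constant along trajectories as long as they stay in $\Gamma$. Hence $\Phi_s(E)\subset E$ for $s\ge0$. For nonnegative $\varphi\in C^1_c(\R^N)$ this gives
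\[
\int_E\dv(\varphi w_0)\,dx=\frac{d}{ds}\Big|_{s=0}\int_{\Phi_s(E)}\varphi\,dx\le0 .
\]
Since $q(\rho_0)=0$ and $\Theta_S(\rho_0)=\Theta_S(R)\chi_E$ with $\Theta_S(R)\ge0$, inequality~\eqref{eq:ent} holds for $\rho\equiv\rho_0$.

\emph{Step 4: perturbed solutions move only in $\Gamma$.} Fix $u\in C_c^\infty$ equal to $n$ near $x_0$. For $0<\kappa\le\theta$, let $\rho=\rho^\kappa$ be a solution with datum $\rho_0$ and with $\nu+\kappa u$ in place of $\nu$. Let $w$ be its velocity field. The weak form of the equation gives
\begin{equation}\label{eq:dt}
\partial_t(K*\rho)(t,x)=-\int\nabla K(x-y)\,w(t,y)\,q(\rho(t,y))\,dy ,
\end{equation}
which is bounded independently of $\theta$ and $\kappa$. For $t\le T_0=\theta$ we thus have
\[
\nm{K*\rho(t)-K*\bar\rho}_\infty+\nm{w(t)-\bar w}_\infty\le C\theta,
\]
so~\eqref{eq:trap} holds for $w(t)$. Let $\psi_1=\min\{c_0/2,(g_\theta)_+\}$ and $\psi_2=\min\{c_0,(-g)_+\}$. Then
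\[
\frac{d}{dt}\int\rho\,\psi_1=\int q(\rho)\,w\cdot\nabla\psi_1\le0,\qquad
\frac{d}{dt}\int(R-\rho)\,\psi_2=-\int q(\rho)\,w\cdot\nabla\psi_2\le0 .
\]
Both $\int\rho\,\psi_1$ and $\int(R-\rho)\,\psi_2$ vanish at $t=0$. Hence $\rho(t)\in\mathcal X$, and $q(\rho(t))=0$ outside $\Gamma$, for $t\le T_0$.

\emph{Step 5: the feedback is positive.} We have $w(t)=w_0+\kappa u+\I(\rho(t))-\I(\rho_0)$ and $w_0\cdot\nabla\zeta=0$. By~\eqref{eq:dt}, for $x\in U$ and $t\le T_0$,
\[
w(t,x)\cdot\nabla\zeta(x)=\kappa\,n\cdot\nabla\zeta(x)+\int_0^t\!\!\int_\Gamma m(\tau,x,y)\,q(\rho(\tau,y))\,dy\,d\tau ,
\]
where
\[
m(\tau,x,y)=-\nabla\zeta(x)\cdot\nabla\Psi\big((K*\rho(\tau))(x)\big)\,\nabla K(x-y)\,w(\tau,y)=m_0+o(1).
\]
Fix $\theta$ so small that $m_0/2\le m\le2m_0$. Then~\eqref{eq:beta} holds with $\beta=\kappa+\int_0^tF$ and with $c$ independent of $\kappa$. By Lemma~\ref{lem:esc}, $\rho_0$ is a branching datum. As $\theta$ can be taken arbitrarily small, case (a) is proved.

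\emph{Case (b).} Now $\bar w$ is odd, so $x_0\ne0$. Choose $g$ even, and subtract from it also the reflected bump at $-x_0$. Then $D'\setminus D=\Gamma\cup(-\Gamma)$, with $\Gamma\subset B(x_0,\theta)$. Restrict $\mathcal X$ to even functions, and add to $E_r$ the reflection of $E_r\cap\Gamma$. All the fields $w_r$ are odd, so Steps 1--3 are unchanged. In Step 4 take $u$ odd and $\rho^\kappa$ even, as allowed by the remark after the proof of Theorem~\ref{thm:ex}. Then $q(\rho)\,w$ is odd and vanishes outside $\Gamma\cup(-\Gamma)$. The integral in~\eqref{eq:dt} becomes an integral over $\Gamma$, with $\nabla K(x-y)-\nabla K(x+y)$ in place of $\nabla K(x-y)$. Hence again $m=m_0+o(1)$. Since $F=2\int_\Gamma q(\rho)$, Step 5 concludes as before.
\end{proof}

\subsection{Driving Examples}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
We have $\nabla\I(r)=\nabla\Psi(K*r)\,(\nabla K*r)$, where $\nabla K$ is a finite measure. Moreover
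\[
\nm{K*r}_\infty\le\nm{K}_\infty\nm{r}_1,\qquad\nm{\nabla K*r}_\infty\le R\TV(K),\qquad\nm{\nabla K*r}_1\le\TV(K)\nm{r}_1 .
\]
This gives \textbf{(I.1)} and the $L^\infty$ part of \textbf{(I.3)}. The rest of \textbf{(I.3)} follows from
\[
\nm{\nabla\I(r)-\nabla\I(\tilde r)}_1\le\big(\nm{\nabla\Psi}_\infty+R\nm{\nabla^2\Psi}_\infty\nm{K}_1\big)\TV(K)\,\nm{r-\tilde r}_1 .
\]
As $\I$ commutes with translations, \textbf{(I.3)} implies \textbf{(I.2)}. Finally, $\nm{K*f}_\infty\le\nm{K}_{W^{1,\infty}}\nm{f}_*$, and for $N=1$ an integration by parts gives $\nm{K*f}_\infty\le\TV(K)\nm{f}_\flat$. These two bounds yield \textbf{(W)} and \textbf{(W1)}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jam}]
Here $K=\nabla\eta$, $\Psi$ is odd and $\nabla\Psi(0)=-\varepsilon\,\mathrm{Id}$. In cases (i) and (ii), let $a$ be the sink and $B=\nabla\nu(a)$. In case (iii), let $a=0$ and $B=-\varepsilon H(0)$. A quadratic Lyapunov function provides an open ellipsoid $\mathcal E$, centred at $0$, on whose boundary the field $B\xi$ points strictly inward. Take $D=a+\sigma\mathcal E$, together with its reflection in case (ii). As $\sigma\to0$, uniformly in $\xi\in\partial\mathcal E$,
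\[
\bar w(a+\sigma\xi)=c_\sigma\big(B\xi+o(1)\big).
\]
In cases (i) and (ii) this holds with $c_\sigma=\sigma$, because $\I(\bar\rho)=O(\sigma^N)$ and $N\ge2$. In case (iii) it holds with $c_\sigma=\sigma R|D|$, by a Taylor expansion of $\nabla\eta$ at $0$. Thus $D$ is a jam for $\sigma$ small.

At $x_0=a+\sigma\xi$, the matrix $M$ of Definition~\ref{def:jam}(a) tends to $\varepsilon H(0)$. In case (ii), that of Definition~\ref{def:jam}(b) tends to $\varepsilon(H(0)-H(2a))$. In each case the limit is not scalar. Since $B$ is invertible, we can choose $\xi\in\partial\mathcal E$ so that $B\xi$ is not an eigenvector of the limit. Then $D$ is nondegenerate for $\sigma$ small.

Finally, let $\eta\not\equiv0$ be even. As $\eta$ has compact support, $\partial_1\partial_2\eta$ is not constant. Choose $a$ with $\partial_1\partial_2\eta(2a)\ne\partial_1\partial_2\eta(0)$, and any odd $\nu\in C_c^\infty$ equal to $a-x$ near $a$. Then (ii) holds.
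\end{proof}

\end{document}
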